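\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\tJ}{{\widetilde{J}}}
\newcommand{\Tor}{{\operatorname{Tor}}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\renewcommand{\div}{\operatorname{div}}

\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized modular Jacobians from a single cusp]
{Rational torsion of generalized modular Jacobians from a single cusp}
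\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wei and Yamazaki computed, away from a few primes, the rational torsion
of the generalized Jacobian with cuspidal modulus of a classical or
Drinfeld modular curve of square-free level. We give a shorter proof,
starting from the same theorems on the usual Jacobian. Each
Atkin--Lehner eigenspace turns out to be the torsion of a free module
divided by one relation. That relation is the leading term of one
modular unit at the cusp $\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview}
For a prime $p$, Mazur \cite{Mazur} showed that the difference of the
two cusps generates the rational torsion of the Jacobian of $X_0(p)$.
Ohta \cite{Ohta} treated square-free levels, up to small primes. The
counterparts for Drinfeld modular curves were found by P\'al \cite{Pal}
and by Papikian and Wei \cite{PW}. (For all levels over $\Q$, see the
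recent preprint \cite{NNWZZ}, which we do not use.)

Yamazaki and Yang \cite{YY} asked how much of this torsion lifts to
rational torsion of the generalized Jacobian with cuspidal modulus.
They found that nothing but zero lifts at prime level, whereas a large
subgroup can lift when the level has two prime factors. Wei and
Yamazaki \cite{WY} then settled the square-free case, for classical and
Drinfeld modular curves together, and Curc\'o-Iranzo \cite{CI} went on
to odd levels over $\Q$. All three papers determine the kernel of a
connecting homomorphism $\delta$, which they evaluate from the leading
coefficients of modular units at every cusp.

In this note we reprove the theorem of Wei and Yamazaki without
$\delta$, and with an expansion at one cusp only.

\subsection{Main results}\label{sec:results}
Two cases are treated simultaneously.
\begin{itemize}
\item[(NF)] $A=\Z$, $F=\Q$, $G=\SL_2(A)$, $k=12$ and $a=6$.
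\item[(FF)] $A=\F_q[t]$, $F=\F_q(t)$, $G=\GL_2(A)$, $k=q^2-1$ and
$a=q(q^2-1)$.
\end{itemize}
Primes and divisors in $A$ are taken positive in (NF) and monic in
(FF), and $|m|$ is the cardinality of $A/mA$. Fix a product
$N=p_1\cdots p_s$ of $s\ge1$ distinct primes of $A$. The group
$\Gamma_0(N)$ of matrices in $G$ that are upper triangular modulo $N$
defines a (Drinfeld) modular curve $X=X_0(N)$ over $F$. Its set of
cusps $C$ consists of $2^s$ rational points.

Write $J$ for the Jacobian of $X$ and $\tJ$ for the generalized
Jacobian with reduced modulus $C$. The kernel of $\rho:\tJ\to J$ is a
split torus of dimension $2^s-1$. With $\mu_F=(F^\times)_\Tor$, this
gives an exact sequence
\begin{equation}\label{eq:basic}
1\to\mu_F^{\oplus(2^s-1)}\overset{\iota}{\to}\tJ(F)_\Tor
\overset{\rho}{\to}J(F)_\Tor .
\end{equation}

\begin{theorem}[{\cite{YY} in (NF); \cite[Theorem 1.2.1]{WY}}]
\label{thm:prime}
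For $s=1$, the map $\iota$ is bijective.
\end{theorem}

Put $\E=\{\pm1\}^s$. It is made up of the identity $1$, the elements
$e^{(i)}$ whose only entry $-1$ is in position $i$, and the set $\E_2$
of elements with at least two entries $-1$. For $e=(e_i)\in\E$, put
\[
d(e)=\prod_{i=1}^s(|p_i|+e_i).
\]
The main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.2.3]{WY}}]\label{thm:main}
In both cases and for every $s$,
\[
\tJ(F)_\Tor\otimes\Z[1/a]\;\cong\;
\bigoplus_{e\in\E_2}(\Z/d(e)\Z)\otimes\Z[1/a].
\]
\end{theorem}

\begin{remark}
The accompanying refinements are also recovered. Theorem
\ref{thm:eigen} gives the Atkin--Lehner eigenspaces and covers the
additional primes of \cite[Corollary 3.3.2]{WY}. Proposition
\ref{prop:integral} is equivalent to \cite[Theorem 3.3.1]{WY}, in which
no prime is inverted. We do not discuss the Hecke action studied in
\cite[\S5]{WY}.
\end{remark}

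\subsection{The method}
Let $L$ be the group of all systems of leading terms at the cusps. The
torsion we want is that of $L$ modulo the modular units. The
Atkin--Lehner group permutes the cusps simply transitively, so $L$ is
an induced module, and each of its eigenspaces is just the group of
leading terms at $\infty$. A nontrivial eigenspace of the units has
rank one. We are therefore left with a single relation, and we only
have to see how divisible it is.

Taking eigenspaces before computing removes four steps from the proof
in \cite{WY}: the construction of $\delta$, the formula for it
\cite[Lemma 2.3.1]{YY}, the determination of the Atkin--Lehner
multipliers of products of discriminants \cite[Lemma 4.1.1]{WY}, and
the evaluation at all cusps \cite[Proposition 4.2.1]{WY}.

The objects we use are not new. The group $L$ occurs in
\cite[\S2.2]{YY}, and in \cite[\S5.2]{WY}, where it serves to study
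Hecke operators; related lifts of cuspidal divisors appear in
\cite{Lec}. Up to a constant and an exponent $\pm2$, our unit is the
function $\Delta^e$ of \cite[\S4.1]{WY}, and the constant comes from
the classical normalization of the slash operator. As in \cite{WY}, the
theorems of Mazur, P\'al, Ohta and Papikian--Wei on the usual Jacobian
are taken as known. No result of \cite{WY} or \cite{YY} is assumed.

\subsection{Organization of the paper}
The facts quoted about $X$ and $J$ are collected in \S\ref{sec:jac}.
In \S\ref{sec:gen} we describe the cuspidal part of $\tJ(F)$ by leading
terms and state Theorem \ref{thm:eigen}, which contains Theorem
\ref{thm:main}. It is proved in \S\S\ref{sec:disc}--\ref{sec:rel}.
The integral statements, Theorem \ref{thm:prime} among them, are in
\S\ref{sec:int}; the main theorem does not depend on that subsection.

\section{Jacobian varieties}\label{sec:jac}

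\subsection{Cusps and Atkin--Lehner involutions}\label{sec:cusps}
For $m\mid N$, the Atkin--Lehner involution $W_m$ is the
$F$-automorphism of $X$ given by any matrix
\begin{equation}\label{eq:AL}
\begin{pmatrix}m\alpha&\beta\\N\gamma&m\eta\end{pmatrix}
=\begin{pmatrix}\alpha&\beta\\N\gamma/m&m\eta\end{pmatrix}
\begin{pmatrix}m&0\\0&1\end{pmatrix}
\qquad(\alpha,\beta,\gamma,\eta\in A)
\end{equation}
of determinant $m$. The first factor on the right lies in $\SL_2(A)$.
One has $W_m=\prod_{p_i\mid m}W_{p_i}$, and these involutions form a
group $\W\cong(\Z/2\Z)^s$ acting simply transitively on $C$ (see
\cite[\S1.1]{Ohta} and \cite[\S2]{PW}). We view $e\in\E$ as the
character of $\W$ that sends $W_m$ to $e(m):=\prod_{p_i\mid m}e_i$, and
we set
\[
D^e=\sum_{w\in\W}e(w)\,(w\infty)\in\Div(X).
\]
Up to sign, this is the divisor so denoted in \cite{WY}.

Let $z$ be the variable on the complex or Drinfeld upper half plane
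$\mathfrak H$. The standard parameter at $\infty$ is
$u=\exp(2\pi\sqrt{-1}z)$ in (NF). In (FF) it is
$u=\exp_{\mathrm{Car}}(\bar\pi z)^{1-q}$, formed from the Carlitz
exponential and its period. Expansion in $u$ identifies the completion
of $K=F(X)$ at $\infty$ with $F(\!(u)\!)$, and a modular function for
$\Gamma_0(N)$ belongs to $K$ as soon as its expansion has coefficients
in $F$. Taking the leading term of the expansion is a homomorphism
\[
\lt:K^\times\to M:=\{cu^r\mid c\in F^\times,\ r\in\Z\}.
\]

\subsection{Rational torsion of the Jacobian}
Put $Y=X\setminus C$ and $U=\mathcal O(Y)^\times$. Let $\sD$ be the
group of divisors of degree zero supported on $C$, and let $\sC$ be its
image in $J(F)$, a finite group. The sequence of $\W$-modules
\begin{equation}\label{eq:units}
1\to F^\times\to U\overset{\div}{\longrightarrow}\sD\to\sC\to0
\end{equation}
is exact by definition.

Call a prime number $\ell$ \emph{admissible} if $\ell\ge5$ or
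$\ell=3\nmid N$ in (NF), and if $\ell\nmid q(q-1)$ in (FF). Every
$\ell\nmid a$ is admissible. An admissible prime is odd and does not
divide the order of $\mu_F$. Given such an $\ell$, put $R=\Z_{(\ell)}$.
For a $\W$-module $V$, we write $V\{\ell\}$ for its $\ell$-primary
torsion and $V^e$ for the $e$-eigenspace of $V\otimes R$. Since $2$ is
invertible in $R$, we have $V\otimes R=\bigoplus_eV^e$, the functor
$V\mapsto V^e$ is exact, and $V\{\ell\}^e=(V^e)_\Tor$. Finally, put
\[
n(e)=d(e)/\gcd(d(e),k).
\]

\begin{theorem}\label{thm:known}
${}$
\begin{enumerate}
\item {\rm(\cite[Theorem 1]{Mazur}, \cite[Theorems 1.2, 1.4]{Pal})}
For $s=1$, the group $J(F)_\Tor$ equals $\sC$ and has order
$n(e^{(1)})$.
\item {\rm(\cite[Theorem (3.6.2)]{Ohta}, \cite[Theorem 4.3]{PW})}
For admissible $\ell$, one has $J(F)\{\ell\}=\sC\{\ell\}$, and
$\sC^e\cong R/n(e)R$ for each $e\ne1$.
\end{enumerate}
\end{theorem}

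\begin{remark}
If $\ell\nmid a$, then $n(e)R=d(e)R$. For an admissible $\ell$ dividing
$k$, the order in (2) is usually given as the $\ell$-part of $d(e)/3$
in (NF) and of $d(e)/(q+1)$ in (FF), apart from one character for which
$\ell\nmid d(e)$ and the order is $1$. The number $n(e)$ covers both
possibilities.
\end{remark}

\section{Generalized Jacobian}\label{sec:gen}

\subsection{A presentation by leading terms}
Let $K_1\subset K^\times$ be the group of functions with value $1$ at
every cusp. The group $\tJ(F)$ is the degree zero part of
\[
\Pic(X,C)=\Div(Y)/\div(K_1),
\]
and $\rho$ is the restriction of the natural map
$\rho:\Pic(X,C)\to\Pic(X)$; see \cite[Chapter V]{Serre}. In particular
$\tJ(F)$ and $\Pic(X,C)$ have the same torsion. For $g\in K^\times$ we
split $\div g=\div_Yg+\div_Cg$ according to support.

Let $L$ be the group of all maps $\W\to M$, on which $\W$ acts by
translation. We have an equivariant homomorphism
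\[
\lambda:K^\times\to L,\qquad\lambda(g)(w)=\lt(w^*g),
\]
and the exponent of $u$ in $\lambda(g)(w)$ is $\ord_{w\infty}(g)$. Put
\[
P=L/\lambda(U).
\]

\begin{lemma}\label{lem:P}
The map $\lambda$ is onto, and $\lambda(g)\mapsto-\div_Yg$ induces an
equivariant embedding $P\hookrightarrow\Pic(X,C)$. The image consists
of the classes $x$ such that $\rho(x)$ is represented by a divisor
supported on $C$, and $\rho$ sends the class of $\lambda(g)$ to
$[\div_Cg]$.
\end{lemma}

\begin{proof}
The points $w\infty$ run once through $C$. Hence $\lambda$ has kernel
$K_1$, and it is onto by weak approximation. Thus $P=K^\times/K_1U$.
A divisor on $Y$ is linearly equivalent on $X$ to one supported on $C$
exactly when it has the form $-\div_Yg$, and it is then equivalent to
$\div_Cg$. It vanishes in $\Pic(X,C)$ exactly when $\div_Yg=\div h$ for
some $h\in K_1$, that is, when $g\in K_1U$.
\end{proof}

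\subsection{Main result}

\begin{theorem}\label{thm:eigen}
For every admissible prime $\ell$ and every $e\in\E$,
\[
\tJ(F)\{\ell\}^e\cong
\begin{cases}
R/n(e)R&\text{if }e\in\E_2,\\
0&\text{if }e\notin\E_2.
\end{cases}
\]
\end{theorem}

Summing over all $e$ and all $\ell\nmid a$ gives Theorem
\ref{thm:main}. Since $\rho$ is injective on $\tJ(F)\{\ell\}$ by
\eqref{eq:basic}, a comparison of orders also shows that $\rho$
identifies $\tJ(F)\{\ell\}$ with $\bigoplus_{e\in\E_2}J(F)\{\ell\}^e$.

\section{Proofs of Theorems \ref{thm:eigen} and \ref{thm:prime}}

\subsection{Discriminant functions}\label{sec:disc}
Let $\Delta$ be the classical or Drinfeld discriminant. It is a modular
form of weight $k$ for $G$, of type zero in (FF), without zeros on
$\mathfrak H$. By its product expansion (for (FF) see
\cite[\S6]{Gekeler}), it can be scaled so that
\begin{equation}\label{eq:Delta}
\Delta(mz)\in u^{|m|}\bigl(1+uF[\![u]\!]\bigr)
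\qquad\text{for all }m\mid N.
\end{equation}

\begin{lemma}\label{lem:unit}
For each $e\ne1$ there is $f_e\in U$ such that $w^*f_e=f_e^{e(w)}$ for
all $w\in\W$ and
\[
\lt(f_e)=
\begin{cases}
u^{2d(e)}&\text{if }e\in\E_2,\\
p_i^{2^{s-1}k}\,u^{2d(e)}&\text{if }e=e^{(i)}.
\end{cases}
\]
In particular $\div f_e=2d(e)D^e$.
\end{lemma}

\begin{proof}
Since $\det^k=1$ on $G$, the $k$-fold differential
$\omega=\Delta(z)^2(dz)^k$ is $G$-invariant. By \eqref{eq:AL},
$W_m^*\omega$ is therefore its pull-back under $z\mapsto mz$, namely
$m^k\Delta(mz)^2(dz)^k$. Set
\[
f_e=\prod_{m\mid N}(W_m^*\omega)^{e(N/m)}
=\prod_{m\mid N}\bigl(m^k\Delta(mz)^2\bigr)^{e(N/m)}.
\]
The exponents add up to zero, so $dz$ cancels and $f_e$ is a modular
function. The first expression shows that $w^*f_e=f_e^{e(w)}$. The
second one and \eqref{eq:Delta} show that $f_e\in U$, and that
$\lt(f_e)$ is a monomial in $u,p_1,\dots,p_s$. The exponents of $u$ and
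of $p_i$ in it are
\[
2\sum_{m\mid N}e(N/m)|m|=2d(e),\qquad
k\sum_{p_i\mid m\mid N}e(N/m)=k\prod_{j\ne i}(1+e_j).
\]
As $e\neq1$, the last product is $2^{s-1}$ for $e=e^{(i)}$ and zero
otherwise. Finally,
$\ord_{w\infty}(f_e)=\ord_\infty(w^*f_e)=2d(e)e(w)$.
\end{proof}

\subsection{One relation in each eigenspace}\label{sec:rel}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
By Theorem \ref{thm:known} (2), $\rho$ maps $\tJ(F)\{\ell\}$ into
$\sC$. Lemma \ref{lem:P} then gives $\tJ(F)\{\ell\}=P\{\ell\}$, so we
must find the torsion of $P^e$.

We write $R$-modules additively. Because $\mu_F\otimes R=0$, the module
$M\otimes R$ is free, with a basis formed by the class
$\langle u\rangle$ of $u$ and the classes $\langle p\rangle$ of the
primes of $A$. An element of $L^e$ is a map $x:\W\to M\otimes R$ with
$x(w)=e(w)x(1)$, so evaluation at $1$ identifies $L^e$ with
$M\otimes R$. Hence
\[
P^e\cong(M\otimes R)/\lt(U^e).
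\]

For $e=1$ we have $\sD^e=0$, so $U^e=F^\times\otimes R$ by
\eqref{eq:units}. Thus $P^e\cong R$ has no torsion.

Let $e\ne1$ and put $c=\gcd(d(e),k)$. Now $(F^\times)^e=0$ and
$\sD^e=RD^e$. By \eqref{eq:units} and Theorem \ref{thm:known} (2),
$\div$ maps $U^e$ isomorphically onto $n(e)RD^e$. So $U^e$ is generated
by the element $g$ with divisor $2n(e)D^e$, and comparing divisors
gives $f_e=cg$ in $U^e$. Dividing the formula of Lemma \ref{lem:unit}
by $c$, we find that $P^e$ is the quotient of $M\otimes R$ by the
single element
\[
\lt(g)=
\begin{cases}
2n(e)\langle u\rangle&\text{if }e\in\E_2,\\
2n(e)\langle u\rangle+2^{s-1}(k/c)\langle p_i\rangle
&\text{if }e=e^{(i)}.
\end{cases}
\]
In the first case the torsion of the quotient is $R/n(e)R$. In the
second case one of the two coefficients is a unit of $R$, because
$n(e)=d(e)/c$ is prime to $k/c$. The quotient is then free.
\end{proof}

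\subsection{Integral statements}\label{sec:int}
The same two lemmas decide, with no prime inverted, which multiples of
$[D^e]$ lift to torsion points. The map $\delta$ of \cite{WY} has
kernel $\rho(\tJ(F)_\Tor)$. The next proposition thus says that
$\delta([D^e])$ is trivial for $e\in\E_2$ and has order
$d(e)/\gcd(d(e),2^{s-1}k)$ for $e=e^{(i)}$, which is
\cite[Theorem 3.3.1]{WY}.

\begin{proposition}\label{prop:integral}
Let $e\ne1$ and $\nu\in\Z$. Then $\nu[D^e]\in\rho(\tJ(F)_\Tor)$ if and
only if $e\in\E_2$ or $d(e)\mid2^{s-1}k\nu$.
\end{proposition}

\begin{proof}
Write $d=d(e)$ and $\lt(f_e)=bu^{2d}$. By Lemma \ref{lem:P} and
\eqref{eq:units}, the lifts of $\nu[D^e]$ to $\tJ(F)$ are the classes
in $P$ of the maps
\[
x(w)=c_wu^{\nu e(w)}\qquad(c_w\in F^\times).
\]
Such a class is torsion if and only if $x^{2dr}=\lambda(h)$ for some
$r>0$ and $h\in U$. In that case $h$ has the same divisor as
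$f_e^{\nu r}$ and is a constant multiple of it. So the class of $x$ is
torsion if and only if
\[
\bigl(x^{2d}\lambda(f_e)^{-\nu}\bigr)(w)=c_w^{2d}\,b^{-\nu e(w)}
\in F^\times/\mu_F
\]
is independent of $w$. Comparing two elements $w$ with opposite signs
$e(w)$, we see that this forces $b^{2\nu}=y^{2d}$ in $F^\times/\mu_F$
for some $y\in F^\times$. Conversely, given such a $y$, the condition
holds with $c_w=y$ for $e(w)=1$ and $c_w=1$ for $e(w)=-1$. If
$e\in\E_2$, then $b=1$ and we can take $y=1$. If $e=e^{(i)}$, then
$b=p_i^{2^{s-1}k}$, and $y$ exists exactly when $d\mid2^{s-1}k\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Let $s=1$ and $e=e^{(1)}$. By Theorem \ref{thm:known} (1), the class
$[D^e]$ generates $J(F)_\Tor$ and has order $n(e)$. If $\nu[D^e]$ lies
in $\rho(\tJ(F)_\Tor)$, then $d(e)\mid k\nu$ by Proposition
\ref{prop:integral}. This means $n(e)\mid\nu$, so $\nu[D^e]=0$. Hence
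the map $\rho$ in \eqref{eq:basic} is zero, and $\iota$ is bijective.
\end{proof}

\end{document}
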